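\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{abstatement}{(Ab)}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathbf M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\NNef}{NNef}
\DeclareMathOperator{\NS}{NS}
\title[K\"ahler pairs with arbitrary singularities]
 {Good minimal models for compact K\"ahler pairs with arbitrary singularities}
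\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a pair on a normal compact K\"ahler space, where
$\Delta$ is any effective $\R$-divisor. Under the good divisorial Zariski
decomposition (GZD), we show that $(X,\Delta)$ has a good minimal model
which is crepant along the non-lc locus if and only if the non-nef locus
of $K_X+\Delta$ avoids that locus and $K_X+\Delta$ is semiample on it.
Here the non-lc locus is defined by the maximal non-lc ideal. When
$K_X+\Delta$ is nef and rational, we also show that sections extend from
this subspace. Without (GZD), we prove that every minimal model program
with K\"ahler scaling along the log canonical locus of an NQC generalized
pair terminates.
\end{abstract}

\subjclass[2020]{Primary 14E30; Secondary 32J27, 32J25}
\keywords{Minimal model program, compact K\"ahler spaces, non-lc locus,
generalized pairs, extension of sections}
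\maketitle

\section{Introduction}

Z.~Hu and K.~Liu proved that a log canonical (lc) pair on a compact
K\"ahler space has a good minimal model or a Mori fibre space
\cite[Theorem~1.1]{HL}. We extend their theorem to pairs with arbitrary
singularities. They assume the good divisorial Zariski decomposition
(GZD), which is Theorem~2.13 of OpenAI's preprint \cite{KA}. We make the
same assumption, and use it only through the following consequence
\cite[Corollary~1.2]{HL}, \cite[Theorem~1.2]{KA}.

\begin{abstatement}
If $(X,B)$ is an lc pair on a normal compact K\"ahler space, $B$ is a
$\Q$-divisor and $K_X+B$ is nef, then $K_X+B$ is semiample.
\end{abstatement}

In a \emph{pair} $(X,\Delta)$ we only require that $X$ is normal,
$\Delta\ge0$ and $K_X+\Delta$ is $\R$-Cartier. Let $A_{X,\Delta}$ be the
log discrepancy. We define the closed subspace $\Nlc(X,\Delta)$ by the
maximal non-lc ideal of \cite{FST},
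\begin{equation}\label{ideal}
 \{f\in\cO_X\mid v(f)+A_{X,\Delta}(v)\ge0
   \text{ for every divisorial valuation }v\}.
\end{equation}
Its support is the locus where the pair is not lc. It is contained in
the usual non-lc subspace of \cite{FujF}, and can be strictly smaller.
The non-nef locus $\NNef(D)$ is the union of the centres of the
valuations along which $D$ has positive minimal multiplicity. We put
$\NNef(D)=X$ if $D$ is not pseudoeffective.

\begin{theorem}\label{main}
Let $(X,\Delta)$ be a pair on a normal compact K\"ahler space. Suppose
that
\begin{enumerate}
\item $\NNef(K_X+\Delta)$ is disjoint from $\Nlc(X,\Delta)$, and
\item the restriction of $K_X+\Delta$ to $\Nlc(X,\Delta)$ is semiample.
\end{enumerate}
Then $(X,\Delta)$ has a Mori fibre space, or a good minimal model which
is crepant along $\Nlc(X,\Delta)$. The model is compact K\"ahler.
Conversely, if such a good minimal model exists, then \textup{(1)} and
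\textup{(2)} hold.
\end{theorem}

For an lc pair both conditions are empty, and we recover the
alternative of Hu and Liu. By (1), Mori fibre spaces occur only in that
case. The abundance part of Theorem~\ref{main} comes with an extension
theorem.

\begin{theorem}\label{nef}
Let $(X,\Delta)$ be a pair on a normal compact K\"ahler space, and put
$L=K_X+\Delta$ and $N=\Nlc(X,\Delta)$. If $L$ is nef and $L|_N$ is
semiample, then $L$ is semiample. If moreover $\Delta$ is a
$\Q$-divisor, then $H^0(X,mL)\to H^0(N,mL|_N)$ is surjective for all
sufficiently divisible $m$.
\end{theorem}

The first assertion fails for the reduced non-lc locus, and the second
fails for the usual non-lc subspace (Example~\ref{sharp}). Since line
bundles on a finite space are trivial, we get the following.

\begin{corollary}\label{isolated}
Let $(X,\Delta)$ be a pair on a normal compact K\"ahler space which is
lc outside finitely many points. If $K_X+\Delta$ is nef, then it is
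semiample.
\end{corollary}

The criterion persists when the non-nef locus meets the non-lc locus,
provided that a Zariski decomposition is given. We write $N_\sigma$ for
the divisorial negative part.

\begin{theorem}\label{positive}
Let $(X,\Delta)$ be a pair on a normal compact K\"ahler space, let
$\mu\colon W\to X$ be a projective log resolution, and write
$K_W+\Delta_W=\mu^*(K_X+\Delta)$. Suppose that this class is
pseudoeffective, that $\Theta=\Delta_W-N_\sigma(K_W+\Delta_W)$ is a
$\Q$-divisor with simple normal crossing \textup{(snc)} support, and
that the positive part $P=K_W+\Theta$ is nef. Then $P$ is semiample if
and only if it is semiample on $\Nlc(W,\Theta)$.
\end{theorem}

We also extend the termination theorem \cite[Theorem~1.3]{HL}, which is
the case $\M=0$, $G=0$ of the next statement. Neither (GZD) nor (Ab) is
used for it. The terminology is recalled in Section~\ref{prelim}.

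\begin{theorem}\label{scaling}
Let $(X,B,\M)$ be an NQC dlt generalized pair on a globally strongly
$\Q$-factorial compact K\"ahler space. Let $G\ge0$ be an $\R$-divisor,
put $D=K_X+B+M_X+G$, and suppose that $\NNef(D)\cap\Supp G=\varnothing$.
Let $\omega$ be a K\"ahler class such that $D+\omega$ is nef. Then a
$D$-minimal model program \textup{(MMP)} with scaling of $\omega$ can be
run. Every such MMP is an isomorphism near $\Supp G$ and terminates.
\end{theorem}

We do not prove termination without scaling. Nor do we decide when the
decomposition in Theorem~\ref{positive} exists.

For Theorem~\ref{nef} we write $L=K_X+B+G$ on a dlt model and move $s$
from $1$ towards $0$ in $L_s=K_X+B+sG$. By Theorem~\ref{scaling} only
finitely many models occur (Lemma~\ref{chambers}). On the way down we
carry along semiampleness on the non-lc subspace. On the last model
$L_s$ is semiample, and we return to $s=1$ by extending sections. Two
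tools are needed. Proposition~\ref{gluing} glues sections on a reduced
K\"ahler boundary. Its finiteness step rests on the convexity of a Hodge
norm. Proposition~\ref{extension} lifts a section $f$ to the next
thickening: the obstruction is a multiple of the \v Cech coboundary of
top forms built from fractional powers of local lifts of $f$.

\medskip\noindent\textbf{Related work.}
K.~Hashizume constructs good minimal models for $K_X+\Delta+A$ with $A$
ample, under (1) and semiampleness on the usual non-lc subspace
\cite{Has}. He treats projective morphisms of analytic spaces in
\cite{HasA}. In \cite[Question~1.1]{Has} he asks for minimal models
without $A$. Theorem~\ref{scaling} answers the compact K\"ahler form of
this question on a dlt model. For $\Q$-factorial projective surfaces,
Corollary~\ref{isolated} is due to O.~Fujino \cite{FujS}.

C.~D.~Hacon and P.~Wang prove Theorem~\ref{scaling} for ordinary klt
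$\Q$-pairs, following work of OpenAI, and record the generalized case as
open \cite{HW}. Steps~3--5 of our proof adapt their argument. Minimal
models of projective generalized lc $\Q$-pairs are obtained in
\cite{OG}. Proposition~\ref{gluing} uses the admissible sections of
\cite{Fuj00,FG}; see \cite{Das} for K\"ahler threefolds. Lifting through
thickenings of a pluricanonical divisor goes back to the work of Miyaoka
and Kawamata on threefolds \cite{Kaw}. OpenAI lifts sections from the
reduced support of a projective dlt adjoint in \cite{OL}.

\section{Preliminaries}\label{prelim}

\noindent\textbf{Pairs and classes.}
We keep the conventions of \cite[\S2]{HL} for classes and $\R$-line
bundles, and put $n=\dim X$. From now on \emph{$\Q$-factorial} means
globally strongly $\Q$-factorial. An $\R$-line bundle on a possibly
nonreduced compact space is \emph{semiample} if it is a positive
combination of globally generated line bundles. A $\Q$-line bundle on a
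normal compact space is semiample as soon as its pullback by a proper
surjection is (take the Stein factorization and norms).

A \emph{valuation} is a positive multiple of the order along a prime
divisor on a modification. It is \emph{integral} if its values lie in
$\Z$. We write $\sigma_v(\alpha)$ for the minimal multiplicity of a
pseudoeffective class \cite[\S3]{Bou}. It is subadditive, and it
vanishes for all $v$ exactly when $\alpha$ is nef. If $E\ge0$ is
exceptional for a modification $p$, then \cite[Lemma~2.4]{HL}
\begin{equation}\label{exceptional}
 \sigma_v(p^*\alpha+E)=\sigma_v(\alpha)+v(E).
\end{equation}
A class on a normal compact K\"ahler space is nef if it is
pseudoeffective on every subvariety \cite[\S2]{DHP}.

\medskip\noindent\textbf{The non-lc subspace.}
Definition \eqref{ideal} makes sense for non-effective $\Delta$. If $W$
is smooth and $\Theta=\sum\theta_iS_i$ has snc support, then
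$\Nlc(W,\Theta)=\sum_{\theta_i>1}(\lceil\theta_i\rceil-1)S_i$. Under a
crepant modification $p\colon(X',\Delta')\to(X,\Delta)$ the ideal of
$\Nlc(X',\Delta')$ pushes forward to that of $\Nlc(X,\Delta)$. Hence $p$
maps the first subspace to the second, and the pullback of sections of a
line bundle under this map is injective.

\begin{example}\label{sharp}
Let $X$ be the ruled surface defined by the nonsplit extension of $\cO$
by $\cO$ on an elliptic curve, and let $C$ be the section with trivial
normal bundle. Then $K_X\sim-2C$ and $\kappa(C)=0$. So $K_X+3C$ is nef
and trivial on $C$, but it is not semiample. Here $\Nlc(X,3C)=2C$.

For $(\mathbb P^1,2[\infty])$ the adjoint bundle is trivial and our
subspace is the reduced point. The usual non-lc subspace is the double
point, and its nonconstant functions do not extend.
\end{example}

\noindent\textbf{Good minimal models.}
Let $\Delta\wedge1$ be the divisor obtained by truncating the
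coefficients at $1$. Every pair has a \emph{dlt model}. This is a
projective crepant modification $(X',\Delta')\to(X,\Delta)$ such that
$X'$ is $\Q$-factorial, $(X',\Delta'\wedge1)$ is dlt, and the
exceptional divisors have coefficient at least $1$
(see \cite{FujA} and \cite[Theorems~2.27--2.28]{HX}). It is reached from
a log resolution by an MMP over $X$, for the boundary formed by the
strict transform of $\Delta\wedge1$ and the reduced exceptional divisor.
We write $\Delta'=B+G$ with $B=\Delta'\wedge1$, so that
$\Supp G\subset\lfloor B\rfloor$ is the non-lc locus.

A \emph{good minimal model} of $(X,\Delta)$ is a pair $(Y,\Delta_Y)$ on
a $\Q$-factorial compact K\"ahler space bimeromorphic to $X$ with the
following properties. The pair $(Y,\Delta_Y\wedge1)$ is dlt, the
extracted divisors have coefficient at least $1$, and $K_Y+\Delta_Y$ is
semiample. On a common resolution
\begin{equation}\label{comparison}
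 p^*(K_X+\Delta)=q^*(K_Y+\Delta_Y)+F,\qquad F\ge0,\qquad q_*F=0,
\end{equation}
and $\Supp F$ contains the contracted divisors of $X$. The model is
\emph{crepant along} a subset of $X$ if $p(\Supp F)$ misses that subset.
For lc pairs this is the definition of \cite{HL}, from which we also
take the definition of a Mori fibre space.

\medskip\noindent\textbf{Generalized pairs.}
A generalized pair (g-pair) $(X,B,\M)$ is \emph{NQC} if
$\M=\sum\mu_j\M_j$, where $\mu_j>0$ and the $\M_j$ are nef line bundles
on a projective modification of $X$. It is \emph{dlt} if it is lc and,
at the generic point of each lc centre, $(X,B)$ is log smooth and $\M$
descends. We call the lc centres \emph{strata}. They are normal. The
steps of an MMP preserve the dlt property, and are isomorphisms at the
generic points of the strata of the new model.

We use the following results for klt g-pairs on compact K\"ahler spaces
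\cite[Theorems~1.3, 1.5 and~5.16, Proposition~4.3]{HX}. If the adjoint
class is not nef, then it is negative on an extremal ray, and every such
ray is spanned by a curve of degree at least $-2n$. If $X$ is
$\Q$-factorial and $B+M_X$ is big, then the MMP with scaling of a
modified K\"ahler class can be run, and it terminates. Its contractions
are projective and its models are $\Q$-factorial and K\"ahler. A line
bundle or a class which is trivial on a contracted ray descends.

Suppose that $X$ is $\Q$-factorial and klt, $(X,B,\M)$ is lc, $\omega$
is K\"ahler and $\mu>0$. For $0<\eta\ll\mu$,
\begin{equation}\label{perturb}
 \bigl(X,\ (1-\eta)B,\ (1-\eta)\M+\overline{\mu\omega+\eta(B+M_X)}\bigr)
\end{equation}
is a klt g-pair with big nef part and adjoint class
$K_X+B+M_X+\mu\omega$. A curve $\Gamma$ of least degree in an extremal
ray satisfies
\begin{equation}\label{length}
 (K_X+B+M_X)\cdot\Gamma\ge-2n,
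\end{equation}
as one sees by letting $\mu\to0$. Consequently, if $A$ is a nef line
bundle and $k>2n$, then every step of a $(K_X+B+M_X+kA)$-MMP is
$A$-trivial, and $A$ remains a nef line bundle.

The next lemma is a form of Shokurov's polytope argument.

\begin{lemma}\label{polytope}
Let $X$ be a $\Q$-factorial klt compact K\"ahler space. Consider
finitely many $\Q$-line bundles $D_k=K_X+B_k+M_{k,X}+G_k$, where
$(X,B_k,\M_k)$ is lc and $G_k\ge0$. Suppose that each $D_k$ is nef on
$T=\bigcup_k\Supp G_k$, and that $\sum r_kD_k$ is nef, where $r_k>0$ and
$\sum r_k=1$. Then $\sum r_k'D_k$ is nef for every $r'$ near $r$ in the
smallest rational affine space containing $r$.
\end{lemma}
\begin{proof}
Suppose that $D'=\sum r'_kD_k$ is not nef, and put $G'=\sum r'_kG_k$.
Fix a K\"ahler class $\omega$, and let $\lambda>0$ be minimal such that
$\alpha=D'+\lambda\omega$ is nef. Choose $c$ with $c\lambda\omega+G'$
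K\"ahler. Then $c\alpha+G'$ is pseudoeffective on every subvariety,
whether or not the subvariety lies in $T$. So it is nef. Adding it to
the nef part in \eqref{perturb}, with $\mu<\lambda$, gives a klt g-pair
with adjoint class $(1+c)(D'+\lambda'\omega)$, where
$0<\lambda'<\lambda$. Hence there is a $D'$-negative extremal ray
spanned by curves. Let $\Gamma$ have least degree in it.

Since $\Gamma\not\subset T$, \eqref{length} gives
$D_k\cdot\Gamma\ge-2n$ for all $k$. As $D'\cdot\Gamma<0$, the numbers
$D_k\cdot\Gamma$ lie in a finite set which is independent of $r'$ near
$r$. So only finitely many rational linear functions
$x\mapsto\sum x_kD_k\cdot\Gamma$ occur. Each is either positive at $r$
or zero on the rational affine space in the statement. None is negative
at $r'$ if $r'$ is close enough to $r$.
\end{proof}

\noindent\textbf{Vanishing and Hodge theory.}
We need three standard facts.

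\smallskip\noindent(V) Let $\pi\colon W\to X$ be a projective
resolution, $\Theta$ an snc $\Q$-boundary, and $\cF$ a line bundle with
$\cF\sim_\Q K_W+\Theta+\pi^*A$. If $\pi$ is an isomorphism at the
generic points of the strata of $\lfloor\Theta\rfloor$, then
$R^i\pi_*\cF=0$ for $i>0$. If $A$ is ample for a projective morphism
$h$, then $R^ih_*\pi_*\cF=0$ for $i>0$ \cite{FujV}.

\smallskip\noindent(T) Let $(Z,B)$ be a compact K\"ahler lc $\Q$-pair
whose non-klt locus is $\lfloor B\rfloor$. Let $h\colon Z\to V$ be a
contraction with $K_Z+B\sim_{\Q,h}0$. Then the cokernel of
$\cO_V\to h_*\cO_{\lfloor B\rfloor}$ is torsion free. Indeed, it lies in
$R^1h_*\cO_Z(-\lfloor B\rfloor)$, to which the K\"ahler form of
Koll\'ar's theorem applies on a log resolution \cite{Tak,FujT}.

\smallskip\noindent(H) Let $S$ be a compact K\"ahler manifold or a
reduced snc divisor in one, and let $(S,\Theta)$ be an snc pair with
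$\Q$-boundary. Let $\cL$ be a line bundle and $\varsigma$ a section of
$\cL^k$ with divisor $k\Theta$. On $S^\circ=S\setminus\Supp\Theta$ the
local $k$-th roots of $\varsigma$ span a local system
$\mathbb V\subset\cL$. Then
$$
 H^q_c(S^\circ,\mathbb V^\vee)\longrightarrow H^q(S,\cL^{-1})
$$
is surjective for all $q$. Indeed, the induced connection on $\cL^{-1}$
has residues in $(0,1]$. So on each smooth stratum its logarithmic de
Rham complex resolves the extension of $\mathbb V^\vee$ by zero. The
Mayer--Vietoris complex of these complexes computes the left side, and
its zeroth Hodge graded piece computes the right side. The Hodge
spectral sequence degenerates. See \cite{EV,FujI}, and
\cite[\S4]{FujW} for the mixed Hodge structures in the K\"ahler case.

\medskip\noindent\textbf{Valuations on klt germs.}
The following theorem is due to OpenAI for algebraic germs
\cite[Theorem~4.1]{HW}. Hacon and Wang transfer it to analytic germs
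\cite[\S4]{HW}.

\begin{theorem}\label{cyclic}
Let $(V_j,o_j)$ be Gorenstein klt germs of a fixed dimension at least
two, and let $\gamma_j$ be an automorphism of finite order of
$(V_j,o_j)$. After passing to a subsequence, there are a constant $C$, a
positive integer $\ell$ and valuations $w_j$ centred at $o_j$ such that
$A_{V_j}(w_j)\le C$, and such that $w_j(h)\equiv\ell a\pmod\Z$ whenever
$h\ne0$ and $\gamma_j^*h=e^{2\pi ia}h$.
\end{theorem}

We use it as follows. Let $(S_j,x_j)$ be klt germs of the same
dimension, and let $\chi_j\colon\Lambda_j\to\R/\Z$ be a character of a
finite subgroup of the local class group. Apply the theorem to the
abelian quasi-\'etale cover defined by $\Lambda_j$ and $K_{S_j}$, and to
a deck transformation extending $\chi_j$. Along a subsequence we get
integral valuations $v_j$ centred at $x_j$ with
\begin{equation}\label{character}
 A_{S_j}(v_j)\le C,\qquad
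 v_j(\Phi)\equiv\ell\chi_j(\Phi)\pmod\Z\quad(\Phi\in\Lambda_j).
\end{equation}
If the germ lies on a compact space, then $v_j$ is a valuation over
that space, since its centre is a point \cite[\S5.2]{HW}.

\section{Termination with K\"ahler scaling along the lc locus}

\begin{proof}[Proof of Theorem~\ref{scaling}]
Let $X_i$ be the models and $\lambda_i$ the scaling numbers. An index
$i$ denotes the transform on $X_i$.

\emph{Step 1. The MMP exists, and $\lambda_i\to0$ if it is infinite.}
Suppose that $X\dashrightarrow X_i$ is an isomorphism near $G$ and that
$\lambda_i>0$. Put $\alpha=D_i+\lambda_i\omega_i$ and choose $c$ such
that $c\lambda_i\omega+G$ is K\"ahler. We claim that $c\alpha+G_i$ is
nef. If the centre of $v$ is not in $G_i$, then
$\sigma_v(c\alpha+G_i)\le v(G_i)=0$. Otherwise \eqref{exceptional} gives
$$
 \sigma_v(c\alpha+G_i)\le\sigma_v(cD+c\lambda_i\omega+G)
 \le c\,\sigma_v(D)=0 .
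$$
For $0<\mu<\lambda_i$ the g-pair \eqref{perturb} remains klt on $X_i$,
because the previous steps are negative for its adjoint class. Add
$c\alpha+G_i$ to its nef part. We obtain a klt g-pair with big nef part
and adjoint class
$$
 (1+c)(D_i+\lambda'\omega_i),\qquad
 \lambda'=\frac{c\lambda_i+\mu}{1+c}<\lambda_i .
$$
As long as the scaling numbers exceed $\lambda'$, a $D_i$-MMP with
scaling of $\omega_i$ is an MMP with scaling for this g-pair. So the
next step exists. If $G\ne0$, then $D$ is pseudoeffective and the step
is bimeromorphic. By \eqref{exceptional}, every valuation centred in its
exceptional locus has $\sigma_v(D)>0$. Hence the step avoids $G_i$. In
particular it is a step for $(X_i,B_i,\M)$.

If $\lambda_i\to\lambda>0$, we take $\mu=\lambda/2$ and a single $c$ for
all $i$. Then $\lambda'<\lambda$ for large $i$, which contradicts
termination for the klt g-pair.

\emph{Step 2. Reduction to small maps on a stratum.}
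Suppose that the MMP is infinite. We shall discard finitely many steps
several times, so from now on $\omega$ need not be K\"ahler. We may
assume that all steps are flips $X_i\to Z_i\leftarrow X_{i+1}$, and that
no flipping locus contains a stratum. Let $\delta_i$ be the pullback of
$D_i$ minus the pullback of $D_{i+1}$ on a common resolution. By the
negativity lemma $\delta_i\ge0$, and its support is the full preimage of
the image of the flipping locus in $Z_i$. For any other class the
corresponding difference is a real multiple of $\delta_i$.

We count $X_i$ itself as a stratum, and prove by induction on $d$ that
the flips eventually miss all strata of dimension $d$. The case $d=n$ is
the desired contradiction, and the case $d=0$ holds already. Let $S_i$
be the transforms of a stratum of dimension $d$. Let
$\Sigma_i\subset S_i$ be the union of the smaller strata and of
$S_i\cap\Supp G_i$. We may assume that the flips are isomorphisms near
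$\Sigma_i$. For a valuation $v$ over $S_0$, let $\delta_i(v)$ be the
order of the restriction of $\delta_i$ to the strict transform of $S_i$.
Let $A_i(v)$ be the log discrepancy of the g-pair on $S_i$ obtained by
adjunction from $(X_i,B_i,\M)$. This g-pair is klt outside $\Sigma_i$,
and $A_{i+1}=A_i+\delta_i$.

We argue as in special termination \cite{FujST}. If $P$ is a prime
divisor on $S_{i+1}$ with $\delta_i(P)>0$, then
$A_0(P)\le A_i(P)<A_{i+1}(P)\le1$, and the centre of $P$ is not in
$\Sigma_0$. There are only finitely many such $P$. By the adjunction
formula \cite[Proposition~4.9]{BZ}, which is a computation on surface
germs,
$$
 A_{i+1}(P)=\Bigl(1-\sum k_jb_j-\sum k'_j\mu_j\Bigr)\Big/m ,
$$
where the $b_j$ are the coefficients of $\{B\}$ and $k_j,k'_j\ge0$ and
$m>0$ are integers. The positive numbers of this form satisfy the
ascending chain condition. So eventually $\delta_i(P)=0$ for all such
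$P$, and $S_i\dashrightarrow S_{i+1}$ extracts no divisor. If it
contracts a divisor, then the span of the prime divisors in
$H_{2d-2}(S_i,\R)$ drops in dimension, because $S_i$ is K\"ahler. Thus
we may assume that all maps $S_i\dashrightarrow S_{i+1}$ are
isomorphisms in codimension one, and that $\delta_i$ vanishes along
every prime divisor of $S_i$. This settles $d=1$. Let $d\ge2$.

\emph{Step 3. Uniform approximation.}
Fix a log resolution $W\to S_0$ and put
$$
 E_i=\sum_{j<i}\delta_j,\qquad
 F_i=\sum_{j<i}(1-\lambda_i/\lambda_j)\,\delta_j ,
$$
regarded as divisors on models of $S_0$. The $F_i$ increase, and
$F_i\le E_i\le\lim_jF_j$ because $\lambda_j\to0$. The pullback of
$(D+\lambda_i\omega)|_{S_0}$ minus $F_i$ is nef. So there is a K\"ahler
form $\theta$ on $W$ such that every $\theta-F_i$ is nef and big. Let
$u_i$ be the upper envelope of the $\theta$-plurisubharmonic functions
$u\le0$ for which the pullback of $\theta+dd^cu$ dominates $[F_i]$. The
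$u_i$ decrease. We have $v(u_i)=F_i(v)$ for all $v$, since a current
with minimal singularities in a nef and big class has zero Lelong
numbers.

By \cite[Proposition~2.3]{HW}, the multiplier ideals of a decreasing
sequence of quasi-plurisubharmonic functions with a common lower
curvature bound stabilize. So for each integer $s>0$ we have
$\mathcal J(su_i)=I_s$ for $i\ge i(s)$. The inequalities
$sv(u)-A_W(v)\le v(\mathcal J(su))\le sv(u)$ of \cite[\S5]{BFJ} give
\begin{equation}\label{approx}
 v(I_s)\le sE_i(v)\le v(I_s)+A_W(v)\qquad(i\ge i(s)).
\end{equation}

\emph{Step 4. A countable set of limits.}
We claim that there is a countable set $\mathcal E$ which contains every
limit $e=\lim_jE_{i_j}(v_j)$, where $i_j\to\infty$ and the $v_j$ are
integral with $A_W(v_j)$ bounded. The argument is that of
\cite[Proposition~3.2]{HW}. Choose a tower of manifolds $W_s\to W$ such
that $I_1,\dots,I_s$ are principal on $W_s$. Along a diagonal
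subsequence the bounded integers $v_j(K_{W_s/W})$ are eventually
constant in $j$. The constants are nondecreasing in $s$, so they agree
for $s\ge s_0$. For such $s$ and large $j$, the map $W_s\to W_{s_0}$ is
an isomorphism at the generic point of the centre of $v_j$. Hence
$v_j(I_s)=\sum_Q\operatorname{ord}_Q(I_s)\,v_j(Q)$. By Step~2, $Q$ runs
only over the finitely many prime divisors of $W_{s_0}$ exceptional over
$S_0$. The integers $v_j(Q)$ are bounded, so we may take them constant.
By \eqref{approx}, $e$ is determined by $s_0$ and these integers.

\emph{Step 5. Cartier indices.}
Write $D=\sum_{k=1}^Nr_kD^k$, where the $r_k$ are linearly independent
over $\Q$. Here the $D^k$ are line bundles which are rational
combinations of $K_X+\lfloor B\rfloor$, the components $B^j$ of $\{B\}$,
the $M_{j,X}$ and the components of $G$. Let $e^k_i(v)$ be the order
along $v$ of the restricted pullback difference between $D^k$ and
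$D^k_i$. Then $E_i=\sum r_ke^k_i$. By Step~2, the reflexive transform
$\cL^k_i$ of $D^k|_{S_0}$ on $S_i$ is $\Q$-Cartier and represents
$D^k_i|_{S_i}$. If $\Phi$ is the divisor of a local section of
$\cL^k_i$ and $v$ is integral, then $e^k_i(v)\equiv-v(\Phi)\pmod\Z$.

Let $a_i(v)$ be the log discrepancy of the pair on $S_i$ obtained by
adjunction from $(X_i,\lfloor B_i\rfloor)$. There is a constant $C$
independent of $i$ such that
\begin{equation}\label{bound}
 A_W(v)+\sum_k|e^k_i(v)|\le C\,a_i(v)
\end{equation}
whenever the centre of $v$ is not in $\Sigma_i$. To see this, write
$A_i=a_i-\sum b_j\beta^j_i-\sum\mu_j\nu^j_i$. Here $\beta^j_i\ge0$ is
the order of $B^j_i|_{S_i}$, and $\nu^j_i\ge0$ is the order of the
restricted difference between the pullback of $M_{j,X_i}$ and $\M_j$.
Since $A_i\ge A_0>0$, the numbers $A_0$, $\beta^j_i$, $\nu^j_i$ are at
most a constant times $a_i$. Since the g-pair on $S_0$ is klt outside
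$\Sigma_0$, the numbers $A_W$, $a_0$, $\beta^j_0$, $\nu^j_0$ are at most
a constant times $A_0$. Finally, $e^k_i$ is a fixed linear combination
of $a_i-a_0$, $\beta^j_i-\beta^j_0$ and $\nu^j_i-\nu^j_0$.

We claim that the Cartier indices of the $\cL^k_i$ on
$S_i\setminus\Sigma_i$ are bounded. Near a point of this open set there
is a small projective modification $S'$ with $K_{S'}$ $\Q$-Cartier
\cite{FujA}. It is klt, and $a_i\le A_{S'}$. By the base point free
theorem, a multiple of $\cL^k_i$ which is Cartier on $S'$ is Cartier. So
if the claim fails, there are $i_j\to\infty$ and points $x_j$ on such
modifications at which the groups $\Lambda_j$ generated by the
$\cL^k_{i_j}$ have order tending to infinity.

The character groups of the $\Lambda_j$ are finite subgroups of
$(\R/\Z)^N$. A subsequence converges to a closed subgroup, which is
infinite because the torus has no small subgroups. It contains a circle
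$\{\tau u\mid\tau\in\R\}$ with $0\ne u\in\Z^N$. Fix $\tau$, choose
characters $\chi_j\to\tau u$, and apply \eqref{character}. By
\eqref{bound}, along a subsequence $A_W(v_j)$ is bounded and
$e^k_{i_j}(v_j)$ tends to a number congruent to $-\ell\tau u_k$ modulo
$\Z$. Step~4 gives
$$
 -\ell\tau\sum r_ku_k\in\mathcal E+\sum r_k\Z .
$$
As $\sum r_ku_k\ne0$ and $\ell$ is a positive integer, only countably
many $\tau$ are possible. This contradiction proves the claim.

\emph{Step 6. Conclusion.}
Suppose that infinitely many flipping loci meet $S_i$. For each such $i$
let $z_i\in Z_i$ be the image of a point of the intersection. The
function $a_{i+1}-a_i$ is a real multiple of $\delta_i$, so one of
$a_i$, $a_{i+1}$ dominates the other. Choose a point over $z_i$ on the
corresponding space $S_i$ or $S_{i+1}$, pass to a small modification as
above, and apply \eqref{character} with the trivial character. Along a
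subsequence we get integral valuations $v_i$ centred over $z_i$, with
both $a_i(v_i)$ and $a_{i+1}(v_i)$ bounded.

By \eqref{bound} and Step~5, the numbers $e^k_i(v_i)$ and
$e^k_{i+1}(v_i)$ lie in a finite set. Hence so do the positive numbers
$\delta_i(v_i)$. But \eqref{approx} gives
$\delta_i(v_i)\le A_W(v_i)/s$ for $i\ge i(s)$, so they tend to zero.
This contradiction completes the induction.
\end{proof}

\section{Semiampleness on the reduced boundary}

We write $\NS(W)_\R$ for the real span of the Chern classes of line
bundles. The Hodge norm of a cohomology class is the $L^2$ norm of its
harmonic representative. The first lemma is an instance of the
subharmonicity of the norm of a flat section in Hodge theory. We verify
it directly.

\begin{lemma}\label{norm}
Let $\alpha_0,\alpha_1$ be K\"ahler forms on a compact manifold $W$ of
dimension $d$, and let $\|\cdot\|_t$ be the Hodge norm for
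$\alpha_t=(1-t)\alpha_0+t\alpha_1$. If $w\in H^d(W,\CC)$ and
$[\alpha_1-\alpha_0]\cup w=0$, then $\|w\|_{1/2}\le C_d\|w\|_0$, where
$C_d$ depends only on $d$.
\end{lemma}
\begin{proof}
Let $\eta$ be multiplication by $\alpha_1-\alpha_0$, let $\Lambda$ be
the adjoint of multiplication by $\alpha_t$, and put
$A=[\Lambda,\eta]$. Diagonalizing $\alpha_1-\alpha_0$ at a point shows
that on forms
$$
 \tfrac{d}{dt}\langle x,y\rangle_t=\langle Ax,y\rangle_t,\qquad
 [\Lambda,A]=-2\eta^* .
$$
Both identities pass to cohomology. Indeed, $\Lambda$ and its adjoint
preserve harmonic forms, and a harmonic representative varies by exact
forms. Differentiating the identity which defines $\Lambda$ gives
$\Lambda'=[\Lambda,A]+\eta^*=-\eta^*$, so $A'=[\eta,\eta^*]$. Put
$\varphi(t)=\|w\|_t^2$. Since $\eta w=0$,
$$
 \varphi'=\langle Aw,w\rangle,\qquad
 \varphi''=\|\eta^*w\|^2+\|Aw\|^2 .
$$
Thus $f=\log\varphi$ is convex if $w\ne0$. From
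$\frac12\alpha_{1/2}\le\alpha_{3/4}\le\frac32\alpha_{1/2}$ we get
$f(3/4)\le f(1/2)+c_d$. Together with
$3f(1/2)\le f(0)+2f(3/4)$, this gives $f(1/2)\le f(0)+2c_d$.
\end{proof}

\begin{lemma}\label{roots}
Let $\alpha$ be a K\"ahler form on a compact manifold $Y$ of dimension
$d$, and let $g$ be a bimeromorphic self-map. Suppose that on a
resolution of the graph of $g$ the two pullbacks of $[\alpha]$ agree
modulo $\NS_\R$. Then every eigenvalue of $g^*$ on $H^0(Y,K_Y)$ is a
root of unity, of degree at most $b_d(Y)$ over $\Q$.
\end{lemma}
\begin{proof}
Let $H\subset H^d(Y,\Q)$ be the smallest subspace with
$H^{d,0}\subset H_\CC$. Pullback identifies it with the corresponding
space on any modification. It is killed by $\NS_\R$, since $H^{d,0}$ is.
The map $g^*$ acts on $H$ and preserves its lattice and the cup product.
Let $g^*\vartheta=\beta\vartheta$ with $0\ne\vartheta\in H^{d,0}$. Then
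$|\beta|=1$, and $\beta$ is an algebraic integer of degree at most
$b_d(Y)$.

If $\beta$ is not a root of unity, then by Kronecker's theorem
$|\tau\beta|>1$ for some $\tau\in\operatorname{Aut}(\CC)$. Put
$w_+=\tau\vartheta$ and $w_-=\tau\bar\vartheta$. These are eigenvectors
in $H_\CC$ with eigenvalues $(\tau\beta)^{\pm1}$, and
$\int w_+\cup w_-\ne0$. Choose a K\"ahler modification $p\colon W\to Y$
such that the maps $p_\pm=g^{\pm k}\circ p$ are holomorphic. Then
\begin{equation}\label{growth}
 \int_Wp_+^*w_+\cup p_-^*w_-=(\tau\beta)^{2k}\int_Yw_+\cup w_- .
\end{equation}
Let $\gamma$ be a K\"ahler form on $W$, and let $\chi_\pm$ be smooth
$(1,1)$-forms representing $p_{\pm*}[\gamma]$. For small $\varepsilon$
the forms $\alpha_\pm=p_\pm^*(\alpha-\varepsilon\chi_\pm)+\varepsilon\gamma$
are K\"ahler, dominate $\frac12p_\pm^*\alpha$, and have volume at most
twice that of $\alpha$. Pulling back fixed representatives of $w_\pm$,
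we see that $\|p_\pm^*w_\pm\|_{\alpha_\pm}$ is bounded independently of
$k$. The class of $\alpha_\pm$ differs from that of $p_\pm^*\alpha$ by
an exceptional divisor, so $[\alpha_+-\alpha_-]\in\NS(W)_\R$. By
Lemma~\ref{norm}, both classes $p_\pm^*w_\pm$ have bounded norm for
$\frac12(\alpha_++\alpha_-)$. Hence the left side of \eqref{growth} is
bounded in $k$, a contradiction.
\end{proof}

\begin{proposition}\label{gluing}
Let $(X,B)$ be a dlt $\Q$-pair on a compact K\"ahler space, and let
$T\le\lfloor B\rfloor$ be a reduced divisor. Let $H$ be a semiample
$\Q$-line bundle on $T$. If $(K_X+B)|_T+H$ is nef, then it is semiample.
\end{proposition}
\begin{proof}
We consider only the strata contained in $T$. Represent $H$ by a small
multiple of a general member of a free linear system on $T$. Adding its
restriction to the different, we get a dlt pair $(Z,B_Z)$ on each
stratum. The divisor $\partial Z=\lfloor B_Z\rfloor$ is the union of the
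smaller strata. For even divisible $m$, residues identify the
restriction of $\mathcal A=m((K_X+B)|_T+H)$ to $Z$ with
$m(K_Z+B_Z)$. We replace $m$ by multiples freely. By (Ab),
$\mathcal A|_Z$ is the pullback of an ample line bundle under a
contraction $f\colon Z\to P_Z$. Call $Z$ \emph{horizontal} if
$f(\partial Z)=P_Z$, and \emph{vertical} otherwise.

Fix a K\"ahler class $\omega$ on $X$. A \emph{link} is a crepant
bimeromorphic map $g\colon(Z,B_Z)\dashrightarrow(Z',B_{Z'})$ between
strata such that the two pullbacks of $\omega$ to a common resolution
agree modulo $\NS_\R$. Links form a groupoid and preserve the two types
of strata. Let $T_d$ be the union of the strata of dimension at most
$d$. It is seminormal, so compatible sections on its strata glue. A
section of $\mathcal A$ on $T_d$ is \emph{admissible} if it is invariant
under all links between these strata. We prove by induction on $d$ that
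the admissible sections generate $\mathcal A|_{T_d}$, starting from
$T_{-1}=\varnothing$. Let $\dim Z=d$.

\emph{Step 1. If $Z$ is vertical, its self-links act on sections through
a finite group.}
Let $V\subset H^0(Z,\mathcal A)$ consist of the sections vanishing on
$\partial Z$. These are the $m$-canonical forms $\phi$ in this space
with $\int|\phi|^{2/m}<\infty$. For large $m$ they define a birational
map of $P_Z$, so it suffices to show that the image in $\mathrm{GL}(V)$
is finite. The integral is invariant, so every self-link $g$ is
diagonalizable on $V$. Let $g^*\phi=\lambda\phi$. Let $Y_\phi$ be a
projective resolution of a component of the cover defined by
$\phi^{1/m}$. On it $\phi^{1/m}$ is square integrable, hence
holomorphic. The map $g$ lifts to $Y_\phi$ and multiplies this form by
an $m$-th root of $\lambda$. The manifold $Y_\phi$ has a K\"ahler class
congruent to the pullback of $\omega$ modulo $\NS_\R$, so
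Lemma~\ref{roots} applies. Stratifying $\mathbb P(V)$ and resolving in
families, we may take $b_d(Y_\phi)$ bounded, as in \cite[\S14]{Ueno}.
Thus the image in $\mathrm{GL}(V)$ has bounded exponent. It is finite by
Burnside's theorem.

\emph{Step 2. Let $t$ on $Z$ and $t'$ on $Z'$ extend the same admissible
section on $T_{d-1}$. Then $g^*t'=t$ on $\partial Z$ for every link
$g\colon Z\dashrightarrow Z'$.}
Take a common log resolution $p\colon W\to Z$, $q\colon W\to Z'$ with
crepant boundary $B_W$. The section $p^*t-q^*t'$ is a pullback both from
$Z$ and from $Z'$. We show by induction on the dimension that it
vanishes on every stratum $Y$ of $B_W^{=1}$. If $p|_Y$ and $q|_Y$ are
both bimeromorphic onto their images, then they define a link, and we
use admissibility. If one of them is not, then $Y$ contains a smaller
stratum with the same image under that map. This is a local property of
log resolutions of snc pairs (\cite[proof of Lemma~4.9]{Fuj00},
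\cite[Lemma~2.16]{FG}). The induction hypothesis then applies.

\emph{Step 3. A power of an admissible section $t$ on $T_{d-1}$ extends
from $\partial Z$ to $Z$.}
If $Z$ is vertical, then $\cO_{P_Z}\to f_*\cO_{\partial Z}$ is
surjective by (T), and we use Serre vanishing on $P_Z$.

Let $Z$ be horizontal. Pass to a small $\Q$-factorial model
\cite[Corollary~2.29]{HX}, and run an MMP with K\"ahler scaling for
$K_Z+B_Z-\varepsilon\partial Z+k\mathcal A$, where $k>2d$. This class is
not pseudoeffective. By Theorem~\ref{scaling} we reach a Mori fibre
space $h\colon Z'\to V$ over $P_Z$. The pair $(Z',B')$ is crepant to
$(Z,B_Z)$, and its non-klt locus $\partial Z'=\lfloor B'\rfloor$ is
$h$-ample. By the connectedness lemma on a common resolution, $t$
defines a section $t'$ on $\partial Z'$. It suffices to show that $t'$
comes from $V$. By (T), we need only check that $t'$ is constant on the
intersection of $\partial Z'$ with a general fibre of $h$.

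This intersection is connected, unless the fibre is $\mathbb P^1$ and
$B'$ cuts it in two reduced points. In that case, exchanging the points
gives a bimeromorphic map $g$ between the $h$-horizontal components of
$\partial Z'$, which are transforms of strata. The residues of a
logarithmic form at the two points are opposite. So $g$ is crepant and,
$m$ being even, its action on sections agrees with the one induced from
$V$. The transform of $\omega$ on $Z'$ is a pullback from $V$ plus a
real multiple of $[\partial Z']$. Hence $g$ is a link, and admissibility
shows that $t'$ takes the same value at the two points.

\emph{Step 4. The induction.}
After raising $m$, the sections on $T_d$ with admissible restriction to
$T_{d-1}$ generate $\mathcal A|_{T_d}$. This follows from Step~3 over
$f(\partial Z)$. Elsewhere on a vertical $Z$ we use the sections
vanishing on $\partial Z$. Let $t$ be such a section. By Step~2 it is
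invariant on the horizontal strata, since there restriction to
$\partial Z$ is injective.

Choose one vertical stratum $Z$ of dimension $d$ in each link class. Let
$\Gamma_Z$ be the finite group of Step~1, and let $l$ be a common
multiple of the orders of these groups. On $Z$ take
$\prod_{g\in\Gamma_Z}(g^*t)^{l/|\Gamma_Z|}$, and transport it by links
to the rest of its class. On all other strata take $t^l$. By Step~2
these sections glue to an admissible section. It is nonzero at a given
point if $t$ is nonzero on the corresponding finite orbit in $P_Z$,
which holds for general $t$.
\end{proof}

\section{Extension across thickenings}

In this section $(X,B)$ is a dlt $\Q$-pair on a $\Q$-factorial compact
K\"ahler space, and $G\ge0$ is a $\Q$-divisor with
$T=\Supp G\le\lfloor B\rfloor$. Put $L_u=K_X+B+uG$ for $u\ge0$.

Let $\pi\colon W\to X$ be a projective log resolution which is an
isomorphism over the generic points of the strata. Write
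$K_W+D_u=\pi^*L_u$ and $T_W=\Supp\pi^*G$, and define
$$
 R_u=\lfloor D_u\rfloor-\pi_*^{-1}(\lfloor B\rfloor-T),\qquad
 R_u^-=R_{u-\varepsilon}\quad(u>0,\ 0<\varepsilon\ll1).
$$
The negative parts of these divisors are exceptional, and their positive
parts lie on $T_W$. Both $D_u-R_u$ and $D_u-R_u^-$ are boundaries. The
ideals $I_u=\pi_*\cO_W(-R_u)$ and $I_u^-=\pi_*\cO_W(-R_u^-)$ define
subspaces $N_u\supset N_u^-\supset N_0=T$. They jump at a discrete set
of rational numbers $u$, and
$$
 N_u^-=\Nlc(X,B+uG).
$$
By (V), the higher direct images of $\cO_W(-R_u)$ vanish.

\begin{lemma}\label{descent}
For $u>0$ we have $\pi_*\cO_{\Nlc(W,D_u)}=\cO_{N_u^-}$.
\end{lemma}
\begin{proof}
Write $R_u^-=N-E$, where $N=\Nlc(W,D_u)$ and $E\ge0$ is exceptional. By
the vanishing, $\cO_X=\pi_*\cO_W(E)\to\pi_*\cO_N(E)$ is surjective with
kernel $I_u^-$. It factors through the subsheaf $\pi_*\cO_N$.
\end{proof}

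\begin{proposition}\label{extension}
Let $u>0$ be rational, and let $H$ be a line bundle on $X$ whose
restriction to $N_u^-$ is globally generated. Suppose that
$L_u\sim_\Q yH-A$ for a rational number $y$ and a $\Q$-line bundle $A$.
\begin{enumerate}
\item If $0<y<1$ and $A|_{N_u}$ is semiample, then every section of $H$
on $N_u^-$ extends to $N_u$.
\item If $y=1$ and $A$ is semiample, then every section of $H$ on
$N_u^-$ extends to $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f$ be a section on $N_u^-$, and choose lifts $f_\alpha$ on an open
cover $\{U_\alpha\}$ of $X$. We omit $\pi^*$ for sections.

(1) We may assume that the reduced divisor $S=R_u-R_u^-$ is nonzero. It
is the sum of the components of $T_W$ with integral coefficient in
$D_u$. Put $\cF=\cO_S(\pi^*H-R_u^-)$. By the vanishing,
$H\otimes I_u^-/I_u=\pi_*\cF$. So it suffices to show that the class
$o(f)\in H^1(S,\cF)$ of the cocycle $f_\alpha-f_\beta$ is zero. Since
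$o$ is linear, we may take $f$ general. Choose also a general section
$a$ of a large divisible multiple $lA$ on $N_u$, with local lifts
$a_\alpha$.

\emph{Step 1. A local system.} Write $\cF=\omega_S\otimes\cL$. Then
$\cL=\cO_S(\pi^*H-R_u-K_W)$ is $\Q$-linearly equivalent to
$$
 \Theta=(D_u-R_u)|_S+(1-y)\operatorname{div}(f|_S)
        +\tfrac1l\operatorname{div}(a|_S).
$$
By Bertini's theorem $(S,\Theta)$ is an snc pair, and $\Theta$ is a
boundary. Put $S^\circ=S\setminus\Supp\Theta$. Fix a divisible $k$ and
an isomorphism $kL_u\simeq kyH-kA$, and let $z$ be the canonical section
of $k(D_u-R_u)$. Near $S^\circ\cap\pi^{-1}(U_\alpha)$, the section
$f_\alpha^{ky}a_\alpha^{-k/l}z^{-1}$ generates $\cO_W(K_W+R_u)^k$. Let
$\Omega_\alpha$ be a local $k$-th root. It is a meromorphic $n$-form
with divisor $-R_u$, so near $S^\circ$ its poles lie on $S$.

The restriction $e=(f_\alpha/\Omega_\alpha)|_{S^\circ}$ generates $\cL$.
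Its $k$-th power is $f^{k(1-y)}a^{k/l}z$, a global section with divisor
$k\Theta$. Thus $e$ is a local generator of the local system
$\mathbb V$ in (H). Put $\mathcal Q=\omega_W(*S)/\omega_W$, which
contains $\omega_S=\omega_W(S)/\omega_W$. The product
$\Omega_\alpha\otimes e$ does not depend on the choice of the root. It
defines a section of $\mathcal Q\otimes_\CC\mathbb V$ on
$S^\circ\cap\pi^{-1}(U_\alpha)$.

\emph{Step 2. The coboundary.} On an overlap write
$f_\alpha=(1+h)f_\beta$, and choose roots giving the same $e$. Along
$S$, the function $h$ vanishes to order at least $R_u^-$, and also to
order at least one. So $h^2$ vanishes to order at least $R_u$. The same
is true of $a_\alpha/a_\beta-1$. From
$\Omega_\alpha=(1+h)^y(a_\alpha/a_\beta)^{-1/l}\Omega_\beta$ we get
$$
 \Omega_\alpha-\Omega_\beta\equiv y\,h\,\Omega_\beta\pmod{\omega_W}.
$$
Now $h\Omega_\beta\otimes e=f_\alpha-f_\beta$ in
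$\omega_S\otimes\mathbb V=\cF|_{S^\circ}$. Since $y\ne0$, the image of
$o(f)$ in $H^1(S^\circ,\mathcal Q\otimes\mathbb V)$ is zero.

\emph{Step 3. Duality.} Let $c\in H_c^{n-2}(S^\circ,\mathbb V^\vee)$.
The trace map of $S$ is the composite
$$
 H^{n-1}(S,\omega_S)\to H^{n-1}(S,\mathcal Q)\to H^n(W,\omega_W)=\CC .
$$
By Step~2, the product $c\cup o(f)$ is already zero in
$H_c^{n-1}(S^\circ,\mathcal Q)$. So $o(f)$ is orthogonal to the image of
$c$ in $H^{n-2}(S,\cL^{-1})$. By (H) and Serre duality, $o(f)=0$.

(2) This is the injectivity argument of \cite{EV,Amb}. Put
$\cF=\cO_W(\pi^*H-R_u^-)$. The obstruction lies in
$H^1(X,H\otimes I_u^-)\subset H^1(W,\cF)$. It vanishes on
$W\setminus T_W$, where the $f_\alpha$ are sections of $\cF$. We have
$\cF-K_W\sim_\Q\Theta$, where $\Theta$ is the sum of $D_u-R_u^-$ and a
small multiple of a general member of $|l\pi^*A|$. This is an snc
boundary whose support contains $T_W$. Hence the obstruction is
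orthogonal to $H_c^{n-1}(W\setminus\Supp\Theta,\mathbb V^\vee)$, and it
vanishes by (H).
\end{proof}

\section{Good minimal models}

We keep the notation of the previous section on all models of $X$.

\begin{lemma}\label{chambers}
Suppose that $L=L_1$ is nef. Then there are rational numbers
$1=s_0>s_1>\dots>s_k\ge0$ and maps
$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_{k+1}$
with the following properties.
\begin{enumerate}
\item $L_{s_j}$ is nef on $X_j$, and $X_j\dashrightarrow X_{j+1}$ is a
finite sequence of $L_{s_j}$-trivial steps of a $(K_X+B)$-MMP.
\item Either $s_k=0$ and $X_{k+1}=X_k$, or $s_k>0$ and there is an
$L_{s_k}$-trivial Mori fibre space $h\colon X_{k+1}\to Z$ for which $G$
is $h$-ample.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $X_j$ and $s_j>0$, apply Theorem~\ref{scaling} to
$K_{X_j}+B+cL_{s_j}=(1+c)L_{cs_j/(1+c)}$ with $c\gg0$. By
\eqref{length} the MMP is $L_{s_j}$-trivial, so its rays are
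$(K_X+B)$-negative and $G$-positive. Call the result $X_{j+1}$. If it is
a Mori fibre space, we stop. Otherwise let $s_{j+1}<s_j$ be the least
$s\ge0$ such that $L_s$ is nef on $X_{j+1}$. It is rational by
Lemma~\ref{polytope}.

Suppose that the construction does not stop, and let
$s_\infty=\lim s_j$. We compare with a fixed model, as in
\cite[Lemma~4.1]{HL}. Write $s=c/(1+c)$, so that $(1+c)L_s$ is the
adjoint class of the NQC dlt g-pair $(X,B,c\overline L)$. Since
$L_{s_\infty}$ is pseudoeffective, Theorem~\ref{scaling} gives an MMP
$X\dashrightarrow V$ which makes it nef. This MMP is also $L_s$-negative
for $s\in[s_\infty,s']$, where $s'>s_\infty$ is rational and close to
$s_\infty$.

If $s_\infty$ is irrational, then $L_s$ is nef on $V$ for all $s$ near
$s_\infty$, by Lemma~\ref{polytope}. If it is rational, add a large
multiple of $L_{s_\infty}$ to the nef part of the g-pair on $V$
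corresponding to $s'$, and run an MMP. It is $L_{s_\infty}$-trivial, and
we replace $V$ by its result. In both cases, for all $s$ in some
interval $[s_\infty,s_\infty+\varepsilon]$, the map
$X\dashrightarrow V$ is $L_s$-nonpositive and $L_s$ is nef on $V$.

The same holds for $X_{j+1}$ on $[s_{j+1},s_j]$. So for large $j$ the
pullbacks of $L_s$ from $X_{j+1}$ and from $V$ agree for two values of
$s$, and hence for $s=0$. Thus the pairs $(X_{j+1},B)$ are crepant to
each other for large $j$. But by the minimality of $s_j$, each map
$X_j\dashrightarrow X_{j+1}$ with $j\ge1$ contains a $(K_X+B)$-negative
step. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nef}]
We may pass to a dlt model and write $\Delta=B+G$. For the extension
statement this is allowed because the pullback of sections on the non-lc
subspace is injective. In Steps 1--3 we assume that $\Delta$ is a
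$\Q$-divisor. By (Ab) we may then assume $G\ne0$. We take the models of
Lemma~\ref{chambers}.

\emph{Step 1. If $s_j>0$, then $L_{s_j}$ is semiample on $N_{s_j}^-$,
both on $X_j$ and on $X_{j+1}$.}
On $X_0$ this is the hypothesis. The map $X_j\dashrightarrow X_{j+1}$ is
crepant for $B+s_jG$. Choose a common resolution which is an isomorphism
over the generic points of the strata of $X_{j+1}$. Pulling back
sections to it and applying Lemma~\ref{descent}, we get for divisible
$m$ an injection
\begin{equation}\label{transfer}
 H^0\bigl(N_{s_j}^-(X_j),mL_{s_j}\bigr)\hookrightarrow
 H^0\bigl(N_{s_j}^-(X_{j+1}),mL_{s_j}\bigr)
\end{equation}
which sends generating sections to generating sections. So the claim
passes from $X_j$ to $X_{j+1}$.

Now work on $X_{j+1}$, put $a=s_j$ and $b=s_{j+1}$, and suppose $b>0$.
The nef class $L_b$ is a positive multiple of $K+B+cL_a$ for some $c>0$,
and $L_a|_T$ is semiample. By Proposition~\ref{gluing}, $mL_b$ is
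generated on $T=N_0$ for divisible $m$. For $0<u<b$ we have
$$
 L_u=\frac{a-u}{m(a-b)}\,(mL_b)-\frac{b-u}{a-b}\,L_a .
$$
The first coefficient lies in $(0,1)$ if $m$ is large, and $L_a$ is
semiample on $N_u\subset N_a^-$. By Proposition~\ref{extension}(1) the
generating sections extend across each of the finitely many jumps $u<b$.
So $mL_b$ is generated on $N_b^-$, which is the claim for $s_{j+1}$ on
$X_{j+1}$.

\emph{Step 2. $L_{s_k}$ is semiample on $X_k$.}
If $s_k=0$, this is (Ab). Otherwise $L_{s_k}$ is the pullback of a
$\Q$-line bundle on $Z$. Some component of $G$ surjects onto $Z$, and
$L_{s_k}$ is semiample on it by Step~1. So the bundle on $Z$ is
semiample.

\emph{Step 3. If $L_{s_{j+1}}$ is semiample on $X_{j+1}$, then so is
$L_{s_j}$.}
Keep the notation $a,b$, now allowing $b=0$. Let $m$ be such that $mL_a$
is generated on $N_a^-$, and put $u_*=b+m(a-b)$. For $a\le u\le u_*$ we
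have
$$
 L_u=\frac{u-b}{m(a-b)}\,(mL_a)-\frac{u-a}{a-b}\,L_b .
$$
The first coefficient lies in $(0,1)$ for $u<u_*$, and equals $1$ at
$u_*$. By Proposition~\ref{extension}, every section of $mL_a$ on
$N_a^-$ extends to $N_{u_*}^-$ and then to $X_{j+1}$. So the stable base
locus of $L_a$ misses $T$. It is also contained in $T$, because
$L_a=L_b+(a-b)G$. Hence $L_a$ is semiample on $X_{j+1}$, and so on
$X_j$.

By descending induction $L$ is semiample. If $k>0$, the extension
statement follows from Step~3 for $j=0$ and \eqref{transfer}. If $k=0$,
then $-L_{1-\varepsilon}$ is ample for $h\colon X_1\to Z$. So
$R^1h_*I_1^-=0$ by (V), while $h_*I_1^-=0$ since $G$ dominates $Z$. Thus
$h_*\cO_{N_1^-}=\cO_Z$, and again all sections extend.

\emph{Step 4. Real coefficients.}
Let $\mathcal H$ be the smallest rational affine space of divisors
containing $\Delta$, and let $\Delta'\in\mathcal H$ be close to
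$\Delta$. On a fixed log resolution, the integral coefficients of the
crepant boundary are constant on $\mathcal H$. So $(X,\Delta'\wedge1)$
is dlt and $\Nlc(X,\Delta')=N$. Write $L|_N=\sum a_iA_i$ with $a_i>0$
and $A_i$ globally generated. This relation is a system of rational
linear equations in $\Delta$ and the $a_i$. Hence $K_X+\Delta'$ is
semiample on $N$ as well. Apply Lemma~\ref{polytope} to the vertices of
a small rational simplex around $\Delta$ in $\mathcal H$. It shows that
$K_X+\Delta'$ is nef for $\Delta'$ close enough to $\Delta$. So $L$ is a
convex combination of $\Q$-line bundles which are semiample by
Steps 1--3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
One implication is clear. Suppose that $P$ is semiample on
$\Nlc(W,\Theta)$. Write $\Theta=B+G-E$, where $B+G$ and $E$ are the
positive and negative parts of $\Theta$ and $B=(B+G)\wedge1$. Each
component of $E$ is $\mu$-exceptional or lies in the divisorial negative
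part. So $N_\sigma(cP+E)=E$ for $c>0$, by \cite[Lemma~2.4]{HL}. For
$c\gg0$, Theorem~\ref{scaling} gives a $P$-trivial MMP
$W\dashrightarrow Y$ for
$$
 K_W+B+cP=(1+c)P+E-G .
$$
If it ends with a Mori fibre space, then a component of $G$ dominates
the base, and we conclude as in Step~2 above. Otherwise, by
subadditivity, the negative part of this class contains $E$. So $E$ is
contracted, and $(Y,B_Y+G_Y)$ is a pair crepant to $(W,\Theta)$. As in
Step~1 above, Lemma~\ref{descent} shows that its adjoint class is
semiample on its non-lc subspace. Theorem~\ref{nef} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(X',B+G)$ be a dlt model. The divisor $G$ maps into
$\Nlc(X,\Delta)$, so both hypotheses hold on $X'$. By
Theorem~\ref{scaling}, a $(K_{X'}+B+G)$-MMP with K\"ahler scaling is an
isomorphism near $G$, and it ends with a Mori fibre space or with a nef
model $(Y,\Delta_Y)$. In the second case the non-lc subspaces of $X'$
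and $Y$ are identified, and $K_Y+\Delta_Y$ is semiample by
Theorem~\ref{nef}. In both cases the negativity of the steps gives
\eqref{comparison} and the condition on $\Supp F$. For a nef model,
\eqref{exceptional} gives $p(\Supp F)=\NNef(K_X+\Delta)$. So the model
is crepant along $\Nlc(X,\Delta)$.

Conversely, suppose that such a good minimal model exists. The same
equality gives (1). By \eqref{comparison} we have
$p^*(K_X+\Delta)=\sum a_iA_i+F$ with $a_i>0$ and $A_i$ globally
generated. By rational approximation in this linear relation,
$K_X+\Delta$ is a convex combination of $\Q$-line bundles on $X$ which
satisfy relations of the same form, with rational coefficients and the
same $\Supp F$. Their stable base loci lie in $p(\Supp F)$, which misses
$\Nlc(X,\Delta)$. This gives (2).
\end{proof}

\end{document}
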